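\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\rc}{\rho_{\mathrm c}}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bet}{\boldsymbol\eta}

\begin{document}

\title[Self-repellent Brownian bridges in the critical dimension]
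{Condensation of Self-Repellent Brownian Bridges\\ at and above the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Bose gas in which the legs of each Brownian bridge repel one another, while different bridges do not interact. Bolthausen, K\"onig and Mukherjee proved that it condenses if $d\geq5$ and the potential is sufficiently small. We prove condensation for all $d\geq4$, including the upper critical dimension, under a diluteness condition that every bounded repulsive potential of finite range satisfies at low temperature. We identify the decay exponent of the critical cycle weights and the leading asymptotics of the critical density. For all $d\geq 2$ and without any smallness assumption, we also obtain the free energy under periodic boundary conditions. The main tool is a renormalisation along the time axis of the path. Condensation in dimensions two and three remains open.
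\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background.}
In the Feynman--Kac picture, a Bose gas is an ensemble of closed Brownian paths, and condensation is associated with a positive density of particles in very long cycles. Bolthausen, K\"onig and Mukherjee \cite{BKM} introduced the variant that retains only the interaction inside each cycle. Every cycle is then a self-repellent ring polymer, and the gas condenses precisely if the critical Green function of this polymer is finite at the origin. They proved finiteness for $d\geq5$ and weak interaction by a lace expansion, and they conjectured it for $d\in\{2,3,4\}$.

Here we treat $d=4$ in the dilute regime. In this dimension the interaction is marginal: its effects on the different scales do not add up to a small quantity, however weak it is. We use the sign of the interaction to control them.

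\subsection{The Model.}
Let $d\geq2$ and $\beta>0$, and let $v\colon[0,\infty)\to[0,\infty)$ be bounded and measurable with compact support. Write $\varphi_t(x)=(2\pi t)^{-d/2}\e^{-|x|^2/2t}$ and $\varphi=\varphi_1$. Let $\mu^{(t)}_{x,y}$ be the Brownian bridge measure from $x$ to $y$ in time $t$, with total mass $\varphi_t(y-x)$. A path $B\colon[0,k\beta]\to\R^d$ has the \emph{legs} $B_i=B((i-1)\beta+\cdot)|_{[0,\beta]}$, $1\le i\le k$, and the energy
\[
H_k(B)=\sum_{1\leq i<j\leq k}V(B_i,B_j),\qquad V(f,f')=\int_0^\beta v(|f(u)-f'(u)|)\,\dd u .
\]
The weights of a closed and of an open path with $k$ legs are
\[
\Gamma_k=\mu_{0,0}^{(k\beta)}\big[\e^{-H_k}\big],\qquad \Xi_k=\int_{\R^d}\mu_{0,x}^{(k\beta)}\big[\e^{-H_k}\big]\,\dd x .
\]
In a centred cube $\Lambda$ of side $D$, the cycle weights for Dirichlet and periodic boundary conditions are
\[
\Gamma^{\rm Dir}_{\Lambda,k}=\frac1{|\Lambda|}\int_\Lambda\mu^{(k\beta)}_{x,x}\big[\e^{-H_k}\one\{B\subset\Lambda\}\big]\,\dd x,\qquad
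\Gamma^{\rm per}_{\Lambda,k}=\sum_{z\in\Z^d}\mu^{(k\beta)}_{0,Dz}\big[\e^{-H^{\rm per}_k}\big],
\]
where $H_k^{\rm per}$ is formed with the potential $\sum_{z\in\Z^d}v(|\cdot+Dz|)$. The model of \cite{BKM} is the law
\[
{\tt P}^{(N)}_{\beta,\Lambda}(l)=\frac1{Z_N^{\rm bc}(\beta,\Lambda)}\prod_{k\in\N}\frac{(|\Lambda|\Gamma^{\rm bc}_{\Lambda,k})^{l_k}}{l_k!\,k^{l_k}}
\]
on the sequences $l\in\N_0^\N$ with $\sum_kkl_k=N$. Here $l_k$ counts the cycles of length $k$, and $Z_N^{\rm bc}$ is the normalisation.

\subsection{Purpose.}
We fix a density $\rho>0$ and let $N\to\infty$ in cubes $\Lambda_N$ of volume $N/\rho$. The limit is governed by
\begin{equation}\label{critical}
\lc=\lim_{k\to\infty}\Gamma_k^{-1/k}\qquad\text{and}\qquad\rc=\sum_{k\in\N}\lc^k\,\Gamma_k\in(0,\infty].
\end{equation}
For Dirichlet boundary conditions this is \cite[Theorem 1.1]{BKM}. The periodic case was left open there, and our first aim is to settle it. Our main aim is to prove $\rc<\infty$ for $d\ge4$. We measure the strength of the interaction by the dimensionless number
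\begin{equation}\label{kappa}
\kappa=\kappa(v,\beta)=\inf_{0<a\leq\sqrt\beta}\ \beta^{1-d/2}\Big[a^{d-2}+\int_{|x|>a}v(|x|)\Big(1+\frac{|x|^2}\beta\Big)\dd x\Big].
\end{equation}
A core of radius $a$ thus contributes only the order of its Newtonian capacity, regardless of the height of $v$ on it.

\subsection{Main Results.}

\begin{theorem}[Free energy and cycle lengths]\label{thm-free}
Let $d\geq2$, $\beta,\rho>0$ and ${\rm bc}\in\{{\rm Dir},{\rm per}\}$.
\begin{enumerate}
\item[(i)] The limit $\lc$ in \eqref{critical} exists in $[1,\infty)$ and equals $\lim_k\Xi_k^{-1/k}$.
\item[(ii)] Under ${\tt P}^{(N)}_{\beta,\Lambda_N}$, the sequence $l/|\Lambda_N|$ satisfies a large-deviation principle on $\mathcal X_\rho=\{p\in[0,\infty)^\N\colon\sum_kkp_k\leq\rho\}$, with the product topology. The speed is $|\Lambda_N|$ and the rate function is $J-\min J$, where
\[
J(p)=\sum_{k\in\N}p_k\log\frac{kp_k}{\e\,\lc^k\Gamma_k}.
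\]
\item[(iii)] Define $\lambda\in(0,\lc]$ by $\sum_k\lambda^k\Gamma_k=\min\{\rho,\rc\}$. The unique minimiser of $J$ is $p^*_k=\lambda^k\Gamma_k/k$, and
\[
f(\beta,\rho):=-\lim_{N\to\infty}\frac1{|\Lambda_N|}\log Z_N^{\rm bc}(\beta,\Lambda_N)=\rho\log\lambda-\sum_{k\in\N}\frac{\lambda^k\Gamma_k}k .
\]
\end{enumerate}
\end{theorem}

If $\rc<\infty$, then $f(\beta,\cdot)$ is strictly convex below $\rc$ and affine above, so it is not analytic at $\rc$. For $\rho>\rc$, the density $\rho-\rc$ escapes into cycles of diverging length. Our main result gives conditions under which this happens.

\begin{theorem}[Phase transition in $d\geq4$]\label{thm-main}
For every $d\geq4$ there is $\kappa_0(d)>0$ such that $\kappa(v,\beta)\leq\kappa_0(d)$ implies $\rc<\infty$. More precisely, it implies
\begin{equation}\label{exponent}
\limsup_{k\to\infty}\frac{\log(\lc^k\Gamma_k)}{\log k}=-\frac d2 .
\end{equation}
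Moreover, $(2\pi\beta)^{d/2}\rc\to\zeta(d/2)$ as $\kappa(v,\beta)\to0$, uniformly in $v$ and $\beta$.
\end{theorem}

The hypothesis covers two natural regimes.
\begin{itemize}
\item \emph{Weak coupling.} Letting $a\downarrow0$ in \eqref{kappa} gives $\kappa(\alpha v,\beta)=O(\alpha)$. So the potential $\alpha v$ leads to condensation for small $\alpha$. For $d\geq5$ and continuous $v$, this is \cite[Theorem 1.2]{BKM}.
\item \emph{Low temperature.} If $v$ vanishes outside $[0,R]$ and $\beta\geq R^2$, then $\kappa\leq(R^2/\beta)^{d/2-1}$. So there is $C_d$ such that \emph{every} potential of range $R$ leads to condensation for all $\beta\geq C_dR^2$.
\end{itemize}

Section~\ref{sec-disc} discusses related work and the method. Theorem~\ref{thm-free} is proved in Section~\ref{sec-free}. Section~\ref{sec-main} derives Theorem~\ref{thm-main} from auxiliary results, which are proved in Sections~\ref{sec-transfer}--\ref{sec-tech}.

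\section{Background and Discussion}\label{sec-disc}

\subsection{Self-repellent Walks.}
Above four dimensions, the classical tool is the lace expansion of Brydges and Spencer \cite{BS}; see also \cite{HS}. The proof in \cite{BKM} adapts the version of \cite{BHK}. A recent alternative for high-dimensional lattice models is given in \cite{DMPS}.

In four dimensions, the closest results are those of Iagolnitzer and Magnen \cite{IM} on a variant of the Edwards model, and of Bauerschmidt, Brydges and Slade \cite{BBS}. The latter prove $|x|^{-2}$ decay of the critical two-point function of the continuous-time weakly self-avoiding walk on $\Z^4$. Both works use field-theoretic renormalisation at weak coupling, and they give finer information on their models than we obtain on ours. They do not cover the present model. In particular, the supersymmetric representation in \cite{BBS} requires the energy to be a function of the local times. Our energy couples only points whose times differ by a multiple of $\beta$, and $v$ need be neither small nor positive definite.

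Two recent preprints address related questions in lower dimensions: polygons on the honeycomb lattice \cite{O1}, and condensation in the fully interacting dilute hard-sphere gas in $d=3$ \cite{O2}. They concern different models, and we do not use them.

\subsection{Renormalisation in Time.}
We group legs into longer and longer blocks. As a heuristic, this is de Gennes' decimation along the chain \cite[Chapter XI]{dG}. The obstacle to a proof is that two \emph{adjacent} long blocks interact strongly in $d=4$. We therefore keep their interaction exactly, in a transfer operator, and analyse it by Nagaev's spectral method; see \cite{HH}. Only the interaction between non-adjacent blocks is treated as a perturbation.

Two observations close the induction. First, the transfer operator can be controlled by a Gaussian \emph{upper} bound together with a lower bound on its total mass. Additional repulsion can only improve the upper bound, so exceptional configurations need no separate treatment. Second, the effective coupling $g$ of blocks with $n$ legs and spatial size $s$ is at most of order $\kappa n^2/s^d$. It is therefore enough to show that $s^2/n$ stays bounded below. When $L$ blocks are merged in $d=4$, the repulsion increases $\log(s^2/n)$ by at least a multiple of $g\log L$. The error terms carry no factor $\log L$, so the gain prevails for large $L$.

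\subsection{Boundary Conditions.}
Theorem~\ref{thm-free}(i) is the analogue of Hammersley's theorem \cite{H} that lattice polygons and walks have the same growth rate. It allows us to bound a periodic cycle by an open path, and this removes the difficulty described in \cite[Remark 1]{BKM}. The existence of $\lc$ and its equality with the growth constant of open paths are asserted in \cite{BKM} without a detailed argument, so we prove both.

\subsection{What Remains Open.}
The conjecture in \cite[Section 2.2]{BKM} also predicts $\rc<\infty$ for $d=2,3$, and one expects that no smallness condition is needed. We prove neither statement. For $d<4$ the effective coupling grows with the scale, and our induction stops after finitely many steps.

\section{Proof of Theorem~\ref{thm-free}}\label{sec-free}

Replacing $(v,\beta)$ by $(\beta v(\sqrt\beta\,\cdot),1)$ multiplies $\Gamma_k$ by $\beta^{d/2}$ and preserves $\Xi_k$ and $\kappa$. We therefore take $\beta=1$ in the rest of the paper. Let $\Omega_n$ be the space of continuous paths $[0,n]\to\R^d$ that start at $0$, with Wiener measure $\PP_n$. Its elements are called \emph{blocks}. In this section, constants $C$ depend on $d$ and $v$, and $v$ vanishes outside $[0,R]$.

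\subsection{Closed and Open Paths.}
We prove (i). Since $v\geq0$, the sequence $\Xi_k\le 1$ is submultiplicative, and $\Gamma_k\leq\varphi(0)\Xi_{k-1}$. For Brownian motion with a unit drift, the mean of $H_n$ is at most $Cn$. The Cameron--Martin formula and Jensen's inequality thus give $\Xi_n\geq\e^{-Cn}$. It remains to show that, for large $n$ and $m=\lceil n^{5/8}\rceil$,
\begin{equation}\label{closing}
\liminf_{k\to\infty}\frac1k\log\Gamma_k\geq\frac{\log\Xi_n-Cn^{7/8}}{n+m}.
\end{equation}

By the Gaussian tail of $\|\omega\|_\infty$ and the pigeonhole principle, there is $y\in\R^d$ such that
\[
\mathcal A=\{\omega\in\Omega_n\colon\|\omega\|_\infty\leq Cn,\ |\omega(n)-y|\leq1\}
\quad\text{satisfies}\quad \PP_n[\e^{-H_n}\one_{\mathcal A}]\geq\frac{\Xi_n}{Cn^d}.
\]
Let $M$ be the largest even integer with $M(n+m)\leq k$. For large $k$ we can write $k=\sum_{i=1}^M(n+m_i)$ with $m_i\in\{m,m+1\}$. Put $b=n^{3/4}$, and let $z_i$, $i\in\Z/M\Z$, be the vertices of a planar regular polygon with side length $b$.

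We build a random loop $B$ from independent ingredients. Let $G_i$ be uniform in the unit ball, and let $\omega_i$ have law proportional to $\e^{-H_n}\one_{\mathcal A}\PP_n$. The $i$-th block of the loop is
\[
z_i+bG_i+(-1)^i(\omega_i-y/2).
\]
Its endpoint is within distance $4b$ of the starting point of the next block. We join these points by a \emph{connector} of duration $m_i$. This is the linear interpolation plus a Brownian bridge from $0$ to $0$ conditioned to have supremum norm at most $n$. The conditioning has probability at least $1/2$, and $\varphi_{m_i}(x)\geq\e^{-Cn^{7/8}}$ for $|x|\leq4b$. Let $H'$ be the interaction of all pairs of legs that do not lie in a common block. Translation invariance, the Markov property and Jensen's inequality yield
\begin{equation}\label{jensen}
\log\Gamma_k\geq M(\log\Xi_n-Cn^{7/8})-\E H'.
\end{equation}

To bound $\E H'$, define $\phi(t)\in\R/M\Z$ to be $i$ during the $i$-th block and to increase linearly from $i$ to $i+1$ during the following connector. Let $\Delta$ be the distance between $\phi(t)$ and $\phi(t')$. The vector $B(t)-B(t')$ is affine in the $G_i$, and one of its coefficients has modulus at least $\frac b2\min\{1,\Delta\}$. Also, $B(t)$ is within distance $Cn$ of the vertex whose index is nearest to $\phi(t)$. As $d\geq2$, we get
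\[
\PP\big(|B(t)-B(t')|\leq R\big)\leq C\min\big\{1,(b\min\{1,\Delta\})^{-2}\big\}\,\one\{\Delta\leq Cn/b\}.
\]
This has to be summed over $t'\in t+\Z$ and integrated over $t$, omitting pairs in a common block. Pairs with $\Delta\geq1$ contribute at most $Ckn^2b^{-3}\leq CMn^{3/4}$. If $\Delta<1$, then one of the two times, say $t$, belongs to a connector. For such $t$, the times $t'$ in connectors contribute at most $C$, because $b\geq m$. The times $t'$ in the two adjacent blocks contribute at most $Cn\min\{1,(b\operatorname{dist}(\phi(t),\Z))^{-2}\}$. Integration over $t$ gives at most $C(m+nm/b)\leq Cn^{7/8}$ per connector. Hence $\E H'\leq CMn^{7/8}$, and \eqref{jensen} implies \eqref{closing}.

\subsection{The Large-Deviation Principle and Its Minimiser.}
We follow the scheme of \cite[Section 3]{BKM}. Put $\gamma_k=\lc^k\Gamma_k$ and $\gamma_{k,N}=\lc^k\Gamma^{\rm bc}_{\Lambda_N,k}$. For fixed $k$, dominated convergence gives $\gamma_{k,N}\to\gamma_k$. We have $\Gamma^{\rm Dir}_{\Lambda,k}\leq\Gamma_k$. Since $H_k^{\rm per}\geq H_{k-1}$, we also have, for $D\geq1$,
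\[
\Gamma^{\rm per}_{\Lambda,k}\leq\Xi_{k-1}\sup_x\sum_{z\in\Z^d}\varphi(x+Dz)\leq C\,\Xi_{k-1}.
\]
By (i), for every $\eps>0$ there is therefore $K$ such that $|\log\gamma_k|\leq\eps k$ and $\log\gamma_{k,N}\leq\eps k$ for all $k>K$ and all large $N$.

We use the inequality $p\log\frac p{\e a}\geq-a$, in which equality holds only for $p=a$. With $a=\e^{-\eps k}/k$, it shows that on $\mathcal X_\rho$
\[
-\eps kp_k-\e^{-\eps k}\leq p_k\log(kp_k/\e)\leq p_k\log\rho .
\]
Hence the series $J$ converges uniformly, and $J$ is continuous on the compact space $\mathcal X_\rho$. Let $\mathcal W_N(l)=\prod_k(|\Lambda_N|\gamma_{k,N}/k)^{l_k}/l_k!$, so that $Z_N^{\rm bc}=\lc^{-N}\sum_l\mathcal W_N(l)$. The same bounds and $l_k!\geq(l_k/\e)^{l_k}$ give, uniformly in $l$,
\[
|\Lambda_N|^{-1}\log\mathcal W_N(l)\leq-J(l/|\Lambda_N|)+o(1).
\]
Conversely, the finitely supported $p$ with $\sum_kkp_k=\rho$ are dense in $\mathcal X_\rho$. For such $p$, take $l_k=\lfloor|\Lambda_N|p_k\rfloor$ for $k\geq2$ and $l_1=N-\sum_{k\geq2}kl_k$. Stirling's formula gives $|\Lambda_N|^{-1}\log\mathcal W_N(l)\to-J(p)$. As $N$ has only $\e^{o(N)}$ partitions, this proves (ii) and $f=\rho\log\lc+\min J$. Finally,
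\[
J(p)=\sum_kp_k\log\frac{p_k}{\e p_k^*}+\log\frac\lambda\lc\sum_kkp_k\geq-\sum_kp_k^*+\rho\log\frac\lambda\lc ,
\]
with equality exactly for $p=p^*$. This proves (iii).\qed

\section{Proof of Theorem~\ref{thm-main}: The Flow of Chains}\label{sec-main}

From now on $d\geq4$. We assume that $v$ does not vanish almost everywhere, since the theorem is otherwise immediate. \emph{The constants $c,C$ and those in $O(\cdot)$ depend only on $d$.} A subscript $L$ indicates additional dependence on the scale factor $L$ introduced below.

\subsection{Notation.}
For $\omega,\eta\in\Omega_n$ and $y\in\R^d$, let $W(\omega,\eta;y)$ be the sum of $V(f,\omega(n)+y+f')$ over all legs $f$ of $\omega$ and $f'$ of $\eta$. This is the interaction of the two blocks when $\eta$ starts at displacement $y$ from the end of $\omega$.

An \emph{$n$-chain} consists of a fugacity $\lambda>0$, a unit of length $s>0$, and two measurable functions $\Phi_\pm\colon\Omega_n\to(0,\infty)$ that are invariant under orthogonal maps of $\R^d$. We associate with it
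\begin{align*}
\nu&=\lambda^n\Phi_-\Phi_+\e^{-H_n}\PP_n, & t(\omega,\eta)&=\frac{\e^{-W(\omega,\eta;0)}}{\Phi_+(\omega)\Phi_-(\eta)},\\
\xi(\omega)&=\omega(n)/s, & U(\omega,\eta;x)&=1-\e^{-W(\omega,\eta;sx)}.
\end{align*}
For an integer interval $[a,b]$, define a measure on sequences of blocks by
\[
\M_{[a,b]}=\nu(\dd\omega_a)\,t(\omega_a,\omega_{a+1})\,\nu(\dd\omega_{a+1})\cdots t(\omega_{b-1},\omega_b)\,\nu(\dd\omega_b).
\]
We write $\xi_a=\xi(\omega_a)$, and $S$ for the sum of the $\xi_a$ over the interval under consideration. An \emph{edge} is a pair $e=(a,b)$ with $|e|:=b-a-1\geq1$. Put
\[
x_e=\xi_{a+1}+\dots+\xi_{b-1},\qquad U_e=U(\omega_a,\omega_b;x_e)\in[0,1].
\]
We identify a sequence of blocks with its concatenation. Then
\begin{equation}\label{polymer}
\lambda^{mn}\e^{-H_{mn}}\PP_{mn}=\frac{\prod_{e\subset[1,m]}(1-U_e)}{\Phi_-(\omega_1)\Phi_+(\omega_m)}\;\M_{[1,m]} .
\end{equation}

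To describe free ends, adjoin a point $*$ to $\Omega_n$ and put $t(*,\cdot)=t(\cdot,*)=1$. Let $\mathcal B$ be the space of bounded measurable functions on $\Omega_n\cup\{*\}$, with the supremum norm. For $\eta,\eta'\in\Omega_n\cup\{*\}$, let $K_m(\eta,\eta';\cdot)$ be the density of $S$ under $t(\eta,\omega_1)t(\omega_m,\eta')\M_{[1,m]}$. For $h\in\mathbb C^d$, set
\[
\widehat K_m(\eta,\eta';h)=\int\e^{h\cdot x}K_m(\eta,\eta';x)\,\dd x,\qquad\nu_h=\e^{h\cdot\xi}\nu,\qquad T_hf(\eta)=\nu_h\big[t(\eta,\cdot)f\big].
\]
A chain is \emph{$\delta$-good} if, for all $\eta,\eta'\in\Omega_n\cup\{*\}$ and almost all $x$,
\begin{equation}\label{good}
K_1(\eta,\eta';x)\leq q(x):=\varphi(x)+\delta\e^{-|x|},\qquad\text{and}\qquad\M_{[1,3]}[1]\geq1-\delta .
\end{equation}

\subsection{The Main Steps.}
The first two lemmas show that good chains behave like sums of independent variables, with constants that do not depend on $n$. They are proved in Section~\ref{sec-transfer}.

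\begin{lemma}[Spectral gap]\label{lem-gap}
There are $\delta_0,h_0>0$, depending only on $d$, such that every $\delta_0$-good chain has the following properties. On $\{h\in\mathbb C^d\colon|h|<h_0\}$ there are analytic functions $\psi(h)\in\mathbb C$ and $r_h,\ell_h\in\mathcal B$, with $|\psi|\leq1/100$ and $\|r_h\|,\|\ell_h\|\leq C$, such that
\begin{gather}
\widehat K_m(\eta,\eta';h)=\e^{m\psi(h)}r_h(\eta)\ell_h(\eta')+O(2^{-m}),\label{gap}\\
T_hr_h=\e^{\psi(h)}r_h,\qquad\nu_h[\ell_h\,t(\cdot,\eta)]=\e^{\psi(h)}\ell_h(\eta),\qquad\nu_h[\ell_hr_h]=\e^{\psi(h)}.\label{eigen}
\end{gather}
The functions $r=r_0$ and $\ell=\ell_0$ are nonnegative and orthogonally invariant. Moreover, $\psi(h)=\psi(0)+\frac12\sigma^2\,h\cdot h+O(|h|^3)$ with real numbers $\psi(0)$ and $\sigma^2$.
\end{lemma}

For $f,f'\in\mathcal B$ and $m\geq3$, it follows from \eqref{gap} that
\begin{equation}\label{ratio}
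Q_m=\M_{[1,m]}\big[f(\omega_1)\e^{h\cdot S}f'(\omega_m)\big]\quad\text{satisfies}\quad\big|Q_{m+1}-\e^{\psi(h)}Q_m\big|\leq C2^{-m}\|f\|\|f'\|.
\end{equation}

\begin{lemma}[Local limit theorem]\label{lem-llt}
There are $\delta\in(0,\delta_0]$ and $m_0$, depending only on $d$, such that every $\delta$-good chain with $\psi(0)=0$ and $\sigma^2=1$ satisfies, for all $\eta,\eta'$ and almost all $x$,
\begin{equation}\label{llt}
\big|m^{d/2}K_m(\eta,\eta';\sqrt m\,x)-r(\eta)\ell(\eta')\varphi(x)\big|\leq\frac C{\sqrt m}\times\begin{cases}\e^{-|x|/2},&m\geq1,\\ \e^{-2|x|},&m\geq m_0.\end{cases}
\end{equation}
\end{lemma}

We fix this $\delta$, and we call a $\delta$-good chain with $\psi(0)=0$ and $\sigma^2=1$ \emph{normalised}. For a normalised chain, all $K_m$ have mass at most $C$. Hence $\|T_0^m\|\leq C$, and the marginal of $\M_I$ on a subinterval $I'$ is at most $C\M_{I'}$.

We produce normalised chains as follows. Suppose that a chain satisfies \eqref{good} with room to spare:
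\begin{equation}\label{spare}
K_1(\eta,\eta';x)\leq\varphi(x)+\tfrac\delta4\e^{-2|x|},\qquad\M_{[1,3]}[1]\geq1-\tfrac\delta4 .
\end{equation}
If $|\psi(0)|+|\sigma^2-1|$ is below a constant depending on $d$, then the replacement
\begin{equation}\label{normalise}
\lambda^n\mapsto\lambda^n\e^{-\psi(0)},\qquad s\mapsto\sigma s
\end{equation}
yields a normalised chain. Indeed, it turns $K_1(x)$ into $\e^{-\psi(0)}\sigma^dK_1(\sigma x)$ and $\psi(h)$ into $\psi(h/\sigma)-\psi(0)$.

For a normalised chain, $\pi=\ell r\nu$ is a probability measure. We measure the interaction of non-adjacent blocks by the excluded volumes
\[
A(\omega,\eta)=\int U(\omega,\eta;x)\,\dd x,\qquad A_2(\omega,\eta)=\int U(\omega,\eta;x)\big(1+|x|+|\xi(\omega)|+|\xi(\eta)|\big)^2\dd x,
\]
and by the two numbers
\[
g=(\pi\otimes\pi)[A],\qquad w=(\nu\otimes\nu)[A_2]+\|A\|_{L^2(\nu\otimes\nu)} .
\]
The number $g$ is the effective coupling, and $w>0$ controls the errors. Clearly $g\leq Cw$. The following proposition is the core of the paper. It is proved in Section~\ref{sec-step}.

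\begin{prop}[One renormalisation step]\label{prop-step}
There are $\theta\in(0,1)$ and $\bar L,c_1,C_1>0$, depending only on $d$, and numbers $w_*(L)\in(0,1/L]$ for the integers $L\geq\bar L$, such that the following holds. For every normalised $n$-chain with $w\leq w_*(L)$ there is a normalised $Ln$-chain, whose data we mark with a prime, with these properties.
\begin{enumerate}
\item[(a)] We have $n|\log(\lambda'/\lambda)|\leq C_1w$ and $s'^2\leq2Ls^2$. For $\bom=(\omega_1,\dots,\omega_L)$, the ratios $\Phi'_-(\bom)/\Phi_-(\omega_1)$ and $\Phi'_+(\bom)/\Phi_+(\omega_L)$ lie in $[\theta,1/\theta]$.
\item[(b)] $\displaystyle\log\frac{s'^2}{Ls^2}\geq\one_{\{d=4\}}\,c_1g\log L-C_1w$.
\item[(c)] $w'\leq C_1L^{2-d/2}\big(g+L^{-1/4}w\big)$.
\end{enumerate}
\end{prop}

The last ingredient, proved in Section~\ref{sec-tech}, connects chains with the parameter $\kappa$.

\begin{lemma}[Initial chain and a priori bound]\label{lem-start}\
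\begin{enumerate}
\item[(i)] For small $\kappa$ there is a normalised $1$-chain with $\Phi_\pm=1$ and $w\leq C\kappa$. Its parameters $\lambda$ and $s$ tend to $1$ as $\kappa\to0$, uniformly in $v$.
\item[(ii)] Every normalised $n$-chain with $\lambda\leq2$ and $\Phi_\pm\leq\theta^{-n}$ satisfies $g\leq C\kappa\,n^2s^{-d}$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm-main}, Assuming the Main Steps.}\

\smallskip\noindent\emph{Step 1: the flow exists on all scales.}
Fix $L_*\geq\max\{2,\bar L\}$, depending only on $d$, so large that for all $L\geq L_*$ we have $c_1\log L\geq2C_1^2+1$, and Proposition~\ref{prop-step}(c) implies
\begin{equation}\label{contract}
w'\leq\one_{\{d=4\}}C_1g+w/2 .
\end{equation}
For $d\geq5$ this uses $g\leq Cw$. Step 4 will impose one more lower bound on $L_*$.

Let chain $0$ be the chain of Lemma~\ref{lem-start}(i), with $n_0=1$. Suppose that chain $j$ has been constructed and $w_j\leq w_*(L_*)$. Let $L_j$ be the largest integer $L\in[L_*,L_*+j]$ with $w_j\leq w_*(L)$. Proposition~\ref{prop-step} then provides chain $j+1$, with $n_{j+1}=L_jn_j$. By (b) and \eqref{contract}, the quantity
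\begin{equation}\label{lyapunov}
\Lcal_j=\log(s_j^2/n_j)-2C_1w_j\qquad\text{satisfies}\qquad\Lcal_{j+1}\geq\Lcal_j+\one_{\{d=4\}}\,g_j .
\end{equation}
We claim that, for a suitable $C_2$ and small $\kappa$, the construction never stops, and
\begin{equation}\label{flow}
w_j\leq C_2\kappa,\qquad|\log(\lambda_j/\lambda_0)|\leq2C_1C_2\kappa,\qquad\tfrac12\leq s_j^2/n_j\leq2^{j+1},\qquad\theta^j\leq\Phi_{\pm,j}\leq\theta^{-j}.
\end{equation}
Suppose that $w_i\leq C_2\kappa$ for all $i\leq j$. The other bounds at level $j$ follow from (a) and \eqref{lyapunov}, because $\e^{\Lcal_0}\geq1/2$ for small $\kappa$. In particular $\lambda_j\le2$. Lemma~\ref{lem-start}(ii) gives $g_j\leq C_3\kappa$, where $C_3$ does not depend on $C_2$. If $C_2\geq2C_1C_3$, then \eqref{contract} gives $w_{j+1}\leq C_2\kappa$. This proves the claim.

Next, $w_j\to0$. For $d\geq5$ this is immediate from \eqref{contract}. For $d=4$, Lemma~\ref{lem-start}(ii) and \eqref{lyapunov} give $g_j\leq C\kappa\exp(-2\sum_{i<j}g_i)$. This forces $g_j\to0$, and \eqref{contract} applies again. Consequently $L_j\to\infty$, and
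\begin{equation}\label{fewscales}
j=o(\log n_j).
\end{equation}
Finally, $w_j\leq1/L_j$ gives $|\log(\lambda_{j+1}/\lambda_j)|\leq C_1/n_{j+1}$. Hence $\lambda_\infty=\lim_j\lambda_j$ exists, and
\begin{equation}\label{fugacity}
k\,|\log(\lambda_i/\lambda_j)|\leq4C_1\qquad\text{for }j\leq i\leq\infty\text{ and }k\leq2n_{j+1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the upper bound.}
We first control an incomplete block at the end of a path. For $0\leq k<n_j$ and $\omega\in\Omega_{n_j}$, put
\[
F_{j,k}(\omega)=\lambda_j^k\int\exp\big(H_{n_j}(\omega)-H_{n_j+k}(\omega,\eta)\big)\,\PP_k(\dd\eta),
\]
where $(\omega,\eta)$ is the concatenation and $F_{j,0}=1$. We claim that $F_{j,k}\leq C^j\Phi_{+,j}$. This is trivial for $j=0$. For $k<n_{j+1}$, write $k=mn_j+k'$ with $0\leq k'<n_j$. Cut $\eta$ into $m$ blocks of chain $j$ and a remainder, and drop all interactions between non-adjacent pieces. With the operator $T_0$ of chain $j$, this gives
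\[
F_{j+1,k}(\bom)\leq(\lambda_{j+1}/\lambda_j)^k\,\Phi_{+,j}(\omega_{L_j})\;T_0^m\big(F_{j,k'}/\Phi_{+,j}\big)(\omega_{L_j}).
\]
The claim follows by induction from \eqref{fugacity}, $\|T_0^m\|\leq C$ and $\Phi_{+,j}(\omega_{L_j})\leq\Phi_{+,j+1}(\bom)/\theta$.

Given $k\geq2$, choose $j$ with $2n_j\leq k<2n_{j+1}$, and write $k=mn_j+k'$ with $0\leq k'<n_j$. Again drop all interactions between non-adjacent pieces. By \eqref{polymer}, \eqref{llt} and \eqref{flow}, the density of the endpoint under $\lambda_j^k\e^{-H_k}\PP_k$ is almost everywhere at most
\[
\theta^{-j}s_j^{-d}\,\sup_\omega\|K_{m-1}(*,\omega;\cdot)\|_\infty\;\nu\big[F_{j,k'}/\Phi_{+,j}\big]\leq C^{j+1}(ms_j^2)^{-d/2}.
\]
This density is continuous by Lemma~\ref{lem-cont}, so we may evaluate it at the origin. With \eqref{flow} and \eqref{fugacity}, we obtain
\begin{equation}\label{upper}
\lambda_\infty^k\Gamma_k\leq C_4^{j+1}k^{-d/2},
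\end{equation}
where $C_4$ does not depend on $L_*$. By \eqref{fewscales}, the right-hand side is $k^{-d/2+o(1)}$.

\smallskip\noindent\emph{Step 3: the lower bound.}
Take $k=(m+1)n_j$, and cut the loop into $m+1$ blocks of chain $j$. Keep the interactions of cyclically adjacent blocks, and use $\prod(1-U_e)\geq1-\sum U_e$ for the other pairs. On a loop, all factors $\Phi_\pm$ cancel. By Lemma~\ref{lem-cont}, \eqref{llt} holds pointwise for the kernels that appear. The main term in $s_j^d\lambda_j^k\Gamma_k$ is
\[
\int K_m\big(\omega,\omega;-\xi(\omega)\big)\,\nu(\dd\omega)\geq m^{-d/2}\big(\varphi(0)-Cm^{-1/2}\big).
\]
Each of the at most $m^2$ subtracted terms has, for some $m',m''\geq1$, the form
\[
\iiint K_{m'}(\omega,\eta;x)\,U(\omega,\eta;x)\,K_{m''}\big(\eta,\omega;-x-\xi(\omega)-\xi(\eta)\big)\,\dd x\,\nu(\dd\omega)\nu(\dd\eta)\leq Cw_j .
\]
Fix a large $m$ and let $j\to\infty$. Since $w_j\to0$, the estimates \eqref{flow}--\eqref{fugacity} give $\lambda_\infty^k\Gamma_k\geq cs_j^{-d}=k^{-d/2+o(1)}$ along these $k$. Together with \eqref{upper}, this shows that $\lc=\lambda_\infty$ and proves \eqref{exponent}. In particular $\rc<\infty$.

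\smallskip\noindent\emph{Step 4: the dilute limit.}
Take $L_*\geq C_4^2$. Since $k\geq L_*^j$, \eqref{upper} gives $\lc^k\Gamma_k\leq C_4k^{-3/2}$ for $k\geq2$, uniformly for small $\kappa$. As $\kappa\to0$, we have $\lc\to1$ by \eqref{flow}, and $\Gamma_k\to(2\pi k)^{-d/2}$ for fixed $k$ by Lemma~\ref{lem-fixed}. Dominated convergence yields $\rc\to(2\pi)^{-d/2}\zeta(d/2)$.\qed

\section{Transfer Operators: Proof of Lemmas~\ref{lem-gap} and \ref{lem-llt}}\label{sec-transfer}

\begin{proof}[Proof of Lemma~\ref{lem-gap}]
Consider a $\delta$-good chain with small $\delta$. Write $T=T_0$, $\bar q=\int q=1+O(\delta)$ and $Pf=\nu[f]1$. By \eqref{good}, $\nu[1]=1+O(\delta)$. The operator $T^2$ has the kernel $\widehat K_1(\cdot,\cdot;0)\in[0,\bar q]$ with respect to $\nu$. Thus $E=\bar qP-T^2$ satisfies $0\leq E\leq\bar qP$ in the sense of kernels, and
\[
\nu[E1]=\bar q\,\nu[1]^2-\M_{[1,3]}[1]\leq C\delta .
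\]
It follows that $\|E^3\|\leq\bar q^2\|PEP\|\leq C\delta$. For $|z|\geq1/16$, the Neumann series for $G(z)=(z+E)^{-1}$ therefore converges, and $\|G(z)\|\leq C$. Since $\nu[E^m1]\leq\nu[E1]\|E^{m-1}\|$, we get
\[
F(z):=1-\bar q\,\nu[G(z)1]=1-z^{-1}+O(\delta).
\]
By Rouch\'e's theorem, $F$ has exactly one zero in $|z|\geq1/16$. This zero $z_0=1+O(\delta)$ is simple and real. Elsewhere in this region,
\[
(z-T^2)^{-1}=G(z)+\bar q\,G(z)PG(z)/F(z).
\]
The residue $\Pi$ at $z_0$ is a projection of rank one, and $\nu[\Pi1]=\bar q\,\nu[G(z_0)1]^2/F'(z_0)=1+O(\delta)$. Contour integration gives $T^{2m}=z_0^m\Pi+O(16^{-m})$, so $\Pi$ preserves positivity. The positive operator $T$ commutes with $\Pi$. Hence $T\Pi=\sqrt{z_0}\,\Pi$ and $T^m=z_0^{m/2}\Pi+O(4^{-m})$.

For small $\delta$, the resolvent of $T$ is thus bounded by $C$ on $\{|z|\geq\frac12,\ |z-1|\geq\frac1{200}\}$. By \eqref{good}, $T_h$ is analytic and $\|T_h-T\|\leq C|h|$ for $|h|\leq1/2$. So the resolvent of $T_h$ is bounded on the same set for $|h|<h_0$, if $h_0\le 1/2$ is small. Its integral around $|z-1|=\frac1{200}$ is an analytic projection $\Pi_h$ of rank one, and
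\[
T_h^m=\e^{m\psi(h)}\Pi_h+O(2^{-m}),\qquad|\e^{\psi(h)}-1|\leq\tfrac1{200},\qquad|\nu[\Pi_h1]|\geq\tfrac12 .
\]
Define
\[
r_h=\Pi_h1,\qquad\ell_h(\eta')=\e^{-\psi(h)}\,\nu\big[\Pi_h\widehat K_1(\cdot,\eta';h)\big]\big/\nu[r_h].
\]
Then \eqref{gap} follows from $\widehat K_m(\cdot,\eta';h)=T_h^{m-1}\widehat K_1(\cdot,\eta';h)$. Neither $r_h$ nor $\ell_h$ vanishes identically, because $\widehat K_m$ is the kernel of $T_h^{m+1}$ with respect to $\nu_h$. To obtain \eqref{eigen}, insert \eqref{gap} into the identities
\[
\widehat K_{m+1}(\eta,\eta')=\nu_h\big[t(\eta,\cdot)\widehat K_m(\cdot,\eta')\big]=\nu_h\big[\widehat K_m(\eta,\cdot)t(\cdot,\eta')\big]
\]
and $\widehat K_{2m+1}(\eta,\eta')=\nu_h[\widehat K_m(\eta,\cdot)\widehat K_m(\cdot,\eta')]$, and let $m\to\infty$. The remaining assertions follow from positivity, orthogonal invariance and Cauchy's estimates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-llt}]
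Integrating out the blocks one at a time with \eqref{good} bounds $K_m$ by the $m$-fold convolution of $q$. This settles the case of bounded $m$.

For large $m$, let $a\in\R^d$ with $|a|=2$, and put $h=(a+\ii u)/\sqrt m$ for $u\in\R^d$. By Fourier inversion, with $a$ in the direction of $x$, it suffices to show that
\begin{equation}\label{fourier}
\int\big|\widehat K_m(\eta,\eta';h)-r(\eta)\ell(\eta')\e^{m\,h\cdot h/2}\big|\,\dd u\leq Cm^{-1/2}.
\end{equation}
Choose a small $c_0>0$, depending only on the constants in Lemma~\ref{lem-gap} and not on $\delta\le\delta_0$. For $|u|\leq c_0\sqrt m$, we have $\psi(h)=\frac12h\cdot h+O(|h|^3)$ and $r_h\ell_h=r\ell+O(|h|)$. By \eqref{gap}, the integrand is then at most $Cm^{-1/2}(1+|u|)^3\e^{-|u|^2/4}+C2^{-m}$, which is sufficient.

For $|u|>c_0\sqrt m$, the Gaussian term has an exponentially small integral. If $0\leq f\leq q$ and $p\in\R^d$, then for a suitable phase $\alpha$,
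\[
\Big|\int f(x)\e^{\ii p\cdot x}\dd x\Big|=\int f(x)\cos(p\cdot x-\alpha)\,\dd x\leq\int q(x)\frac{1+\cos(p\cdot x-\alpha)}2\,\dd x\leq\frac{1+\e^{-|p|^2/2}}2+C\delta .
\]
Hence $|\widehat K_1(\cdot,\cdot;h)|\leq\frac12(1+\e^{-c_0^2/2})+C\delta+Cm^{-1/2}$ in this range. The total variation of $\nu_h$ is at most $1+C\delta+Cm^{-1/2}$. We choose $\delta$ and $m_0$ so that the product of these two bounds is at most some $\tau=\tau(d)<1$.

For odd $m$, condition on the blocks with even index. This writes $\widehat K_m$ as the integral of a product of $(m+1)/2$ factors $\widehat K_1$ against $(m-1)/2$ copies of $\nu_h$. By Plancherel's theorem and \eqref{good}, $\int|\widehat K_1(\cdot,\cdot;h)|^2\dd u\leq Cm^{d/2}$. Apply this and the Cauchy--Schwarz inequality to two of the factors, and the uniform bound to the others. We get
\[
\int_{|u|>c_0\sqrt m}|\widehat K_m(\eta,\eta';h)|\,\dd u\leq Cm^{d/2}\tau^{m/2}.
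\]
For even $m$, use $|\widehat K_m|\leq T_{\operatorname{Re}h}|\widehat K_{m-1}|$. This proves \eqref{fourier}.
\end{proof}

\section{Renormalisation: Proof of Proposition~\ref{prop-step}}\label{sec-step}

Fix a normalised $n$-chain. Throughout this section $L$ is large, and $w$ is sufficiently small depending on $L$ and $d$.

\subsection{Contacts between Blocks.}
For a function $F$ of the blocks in $[a,b]$, put $\langle F\rangle=\M_{[a,b]}[\ell(\omega_a)F\,r(\omega_b)]$. By \eqref{eigen}, this is the expectation under a probability measure, and it does not change when the interval is enlarged. We write $(a,b)\sim(a',b')$, and call the two edges \emph{neighbours}, if $|a-a'|\leq1$ and $|b-b'|\leq1$. Every edge is its own neighbour.

\begin{lemma}\label{lem-contact}
For edges $e=(a,b)$ and $e'$ in an interval $I$,
\begin{align}
\M_I\big[U_e(1+|x_e|+|\xi_a|+|\xi_b|)^2\big]&\leq C|e|^{-d/2}w,\label{one}\\
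\langle U_e\rangle&\geq|e|^{-d/2}\big(\varphi(0)g-C|e|^{-1/2}w\big),\label{lower}\\
\M_I[U_eU_{e'}]&\leq Cw^{3/2}\qquad\text{if }e\not\sim e'.\label{two}
\end{align}
\end{lemma}

\begin{proof}
Integrating out the $m=|e|$ blocks between $a$ and $b$ produces $K_m(\omega_a,\omega_b;x)$. By \eqref{llt},
\[
r(\omega_a)\ell(\omega_b)\varphi(0)-C|x|^2m^{-1}-Cm^{-1/2}\leq m^{d/2}K_m(\omega_a,\omega_b;x)\leq C .
\]
This gives \eqref{one} and \eqref{lower}.

Let $e'=(a',b')\not\sim e$. After exchanging the two edges if necessary, $a'\leq a-2$ or $b'\geq b+2$. So there is an index $i\notin[a,b]$ with $a'<i<b'$. The factor $U_e$ does not depend on $\omega_i$, and $U_{e'}$ depends on it only through the summand $\xi_i$ of $x_{e'}$. Integrating out $\omega_i$ with \eqref{good} gives
\[
\M_I[U_eU_{e'}]\leq C\,(\M_{I_-}\otimes\M_{I_+})\big[U_e\,A(\omega_{a'},\omega_{b'})\big],
\]
where $I_-\ni a'$ and $I_+\ni b'$ are the two parts of $I\setminus\{i\}$. The edge $e$ lies in one of them. By the Cauchy--Schwarz inequality, $U_e^2\leq U_e$ and \eqref{one}, the right-hand side is at most $Cw^{1/2}\|A\|_{L^2(\nu\otimes\nu)}$.
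\end{proof}

\subsection{Merging Blocks.}
Define a preliminary $Ln$-chain, marked with a tilde, by $\tilde\lambda=\lambda$, $\tilde s=\sqrt L\,s$ and
\[
\tilde\Phi_-(\bom)=\Phi_-(\omega_1)\big(\ell(\omega_1)+\theta\big),\qquad\tilde\Phi_+(\bom)=\Phi_+(\omega_L)\big(r(\omega_L)+\theta\big).
\]
Divide $\N$ into consecutive \emph{groups} of $L$ indices. Let $\Ecal_M$ be the set of edges in $[1,ML]$ whose endpoints lie in the same group or in adjacent groups. By the definitions,
\begin{equation}\label{merged}
\tilde\M_{[1,M]}=\big(\ell(\omega_1)+\theta\big)\big(r(\omega_{ML})+\theta\big)\prod_{e\in\Ecal_M}(1-U_e)\;\M_{[1,ML]} .
\end{equation}
We show that the tilde chain satisfies \eqref{spare}. By \eqref{one},
\[
\tilde\M_{[1,3]}[1]\geq1-\sum_{e\in\Ecal_3}\langle U_e\rangle\geq1-CLw\geq1-\delta/4 .
\]
For each $\bet\in\Omega_{Ln}\cup\{*\}$ there is a measure $\alpha$ on $\Omega_n\cup\{*\}$ with
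\[
\tilde t(\bet,\bom)\big(\ell(\omega_1)+\theta\big)\leq\alpha\big[t(\cdot,\omega_1)\big],\qquad\alpha[r]\leq1+C\theta,\qquad\alpha[1]\leq C/\theta .
\]
Indeed, for $\bet\neq*$ take the point mass at $\eta_L$ with weight $1/(r(\eta_L)+\theta)$, and use $v\geq0$. For $\bet=*$ take $\ell\nu$ plus the point mass at $*$ with weight $\theta$, and use \eqref{eigen}. The same holds at the right end, with $r$ and $\ell$ exchanged. Drop the factors $1-U_e$ in \eqref{merged} for $M=1$, and apply \eqref{llt} with $m=L\geq m_0$. This gives
\[
\tilde K_1(\bet,\bet';x)\leq(1+C\theta)^2\varphi(x)+C\theta^{-2}L^{-1/2}\e^{-2|x|}.
\]
Hence \eqref{spare} holds if we first fix a small $\theta$ and then take $\bar L$ large. We also choose $\theta$ so that $r+\theta\le1/\theta$ and $\ell+\theta\leq1/\theta$.

Lemma~\ref{lem-gap} now applies to the tilde chain. It provides $\tilde\psi$ and $\tilde\sigma^2$, which we compute next.

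\subsection{The New Eigenvalue.}
Order the edges in $\bigcup_M\Ecal_M$ by their right endpoints, breaking ties arbitrarily. Each $\Ecal_M$ is an initial segment for this order. Since \eqref{two} does not cover neighbours, we absorb them into the first-order term by setting
\[
U_e^\circ=U_e\prod_{e'<e,\ e'\sim e}(1-U_{e'})\leq U_e .
\]
For $e=(a,b)$, this depends only on blocks in $[a-1,b]$. With all edges ranging over $\Ecal_M$, we have
\begin{gather}
0\leq\prod_e(1-U_e)-1+\sum_eU_e^\circ\leq\sum_{e\not\sim e'}U_eU_{e'},\label{bonf}\\
U_e\leq\sum_{e'\colon e'\sim e}U^\circ_{e'}+\sum_{e'\colon e'\not\sim e}U_eU_{e'}\qquad\text{for each }e.\label{cover}
\end{gather}
To see this, mark the edges independently with probabilities $U_e$. The probability that $e$ is the first marked edge is at most $U^\circ_e$, and at least $U_e^\circ-\sum_{e'\not\sim e}U_eU_{e'}$. Summing over $e$ gives \eqref{bonf}. If $e$ is marked, then either the first marked edge is a neighbour of $e$, or a non-neighbour is marked too. This gives \eqref{cover}.

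Let $h=(z,0,\dots,0)$ with $z\in\mathbb C$ and $|z|\leq c_2/\sqrt L$, and consider
\[
Q_M=\M_{[1,ML]}\Big[\ell_h(\omega_1)\,\e^{h\cdot S}\,r_h(\omega_{ML})\prod_{e\in\Ecal_M}(1-U_e)\Big].
\]
By \eqref{merged}, this is of the form \eqref{ratio} for the tilde chain, with argument $\sqrt L\,h$. The boundary functions are $\ell_h/(\ell+\theta)$ and $r_h/(r+\theta)$, which are bounded by $C$. Therefore
\begin{equation}\label{Qratio}
\big|Q_{M+1}-\e^{\tilde\psi(\sqrt Lh)}Q_M\big|\leq C2^{-M}.
\end{equation}
Without the product over the edges, $Q_M$ would equal $\e^{ML\psi(h)}$, by \eqref{eigen}. For the same reason,
\[
f_e(z)=\e^{-ML\psi(h)}\,\M_{[1,ML]}\big[\ell_h(\omega_1)\,\e^{h\cdot S}\,r_h(\omega_{ML})\,U^\circ_e\big]
\]
does not depend on $M$, as long as $e\in\Ecal_M$.

Now take $M=\lceil3\log_2(1/w)\rceil$. Both $\e^{ML|\psi(h)|}$ and the $L^{10}(\M_{[1,ML]})$-norm of $\e^{h\cdot S}$ are at most $C\e^{CML|z|^2}$, by Lemma~\ref{lem-gap}. We fix $c_2=c_2(d)$ so small that this is at most $Cw^{-1/100}$, also with $M+1$ in place of $M$. H\"older's inequality with exponents $10$ and $10/9$, together with \eqref{one}, gives $|f_e(z)|\leq Cw^{0.88}$. In the same way, \eqref{two} shows that each pair on the right of \eqref{bonf} contributes at most $Cw^{1.33}$ to $\e^{-ML\psi(h)}Q_M$. There are at most $2ML^2$ edges, so
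\[
\e^{-ML\psi(h)}Q_M=1-\sum_{e\in\Ecal_M}f_e(z)+O_L(w^{5/4}),\qquad\Big(\sum_{e\in\Ecal_M}|f_e(z)|\Big)^2=O_L(w^{5/4}).
\]
The same holds for $M+1$. In particular $|Q_M|\geq cw^{1/100}$. Divide \eqref{Qratio} by $Q_M$ and take logarithms. With $\Ecal=\Ecal_{M+1}\setminus\Ecal_M$, we obtain, uniformly for $|z|\leq c_2/\sqrt L$,
\begin{equation}\label{expansion}
\tilde\psi(\sqrt L\,h)=L\psi(h)-\sum_{e\in\Ecal}f_e(z)+O_L(w^{5/4}).
\end{equation}
The error is analytic in $z$. By Cauchy's estimate, its second derivative at $0$ is also $O_L(w^{5/4})$.

For $e=(a,b)\in\Ecal$, use \eqref{eigen} to integrate out the blocks outside $[a-1,b]$. This gives
\[
f_e(z)=\e^{-(|e|+3)\psi(h)}\;\M_{[a-1,b]}\big[\ell_h(\omega_{a-1})\,\e^{h\cdot(\xi_{a-1}+\xi_a+x_e+\xi_b)}\,r_h(\omega_b)\,U_e^\circ\big].
\]
The first two derivatives of $\ell_h$ and $r_h$ at $0$ are bounded by $C$. Integrate out $\omega_{a-1}$ using $U^\circ_e\le U_e$ and \eqref{good}, and then apply \eqref{one}. It follows that the second factor and its second derivative at $z=0$ are $O(|e|^{-d/2}w)$. Since $\psi(h)=z^2/2+O(|z|^3)$, we conclude that
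\[
f_e(0)=\langle U_e^\circ\rangle=O(|e|^{-d/2}w),\qquad f_e''(0)=-|e|\langle U_e^\circ\rangle+O(|e|^{-d/2}w).
\]
The set $\Ecal$ contains at most $L$ edges of each length, and $\sum_mm^{-d/2}<\infty$. We take $w$ so small that the errors $O_L(w^{5/4})$ are at most $w$. Then \eqref{expansion} yields
\begin{equation}\label{firstorder}
\tilde\psi(0)=O(Lw),\qquad\tilde\sigma^2=1+\frac1L\sum_{e\in\Ecal}|e|\,\langle U^\circ_e\rangle+O(w).
\end{equation}
It is essential that the constants in \eqref{firstorder} do not depend on $L$.

In particular, $|\tilde\psi(0)|+|\tilde\sigma^2-1|=O_L(w)$. We define the primed chain by applying \eqref{normalise} to the tilde chain. It is normalised, with $s'=\tilde\sigma\sqrt L\,s$, $Ln\log(\lambda'/\lambda)=-\tilde\psi(0)$ and $\Phi_\pm'=\tilde\Phi_\pm$. This proves (a).

\subsection{Swelling: Proof of (b).}
For small $w$ we have $\log\tilde\sigma^2\geq\tilde\sigma^2-1-w$. The sum in \eqref{firstorder} is nonnegative, which proves (b) for $d\geq5$.

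Let $d=4$. Consider the edges $e=(a,b)$ with $ML+2\leq b\leq(M+1)L$ and $1\leq|e|\leq L-1$. They belong to $\Ecal$, and so do all their neighbours in $\Ecal_{M+1}$. Apply \eqref{cover} in $\Ecal_{M+1}$, multiply by $|e|$, and sum over these edges. An edge has at most nine neighbours, and $|e|\leq3|e'|$ if $e\sim e'$. Using \eqref{lower} and \eqref{two}, we find
\[
27\sum_{e'\in\Ecal}|e'|\langle U^\circ_{e'}\rangle\geq(L-1)\sum_{m=1}^{L-1}\Big(\frac{\varphi(0)g}m-\frac{Cw}{m^{3/2}}\Big)-C_LMw^{3/2}\geq cLg\log L-CLw .
\]
Inserting this into \eqref{firstorder} proves (b).

\subsection{Averaging: Proof of (c).}
We have $\nu'\leq C\M_{[1,L]}$ and $\tilde\sigma\in[\frac12,2]$. Let $\bom,\bet\in\Omega_{Ln}$ and $a,b\in[1,L]$. Let $y_1$ and $y_2$ be the sums of $\xi$ over the blocks of $\bom$ before and after $a$. Define $y_3$ and $y_4$ likewise for $\bet$ and $b$. Then
\begin{equation}\label{union}
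U'(\bom,\bet;x')\leq\sum_{a,b=1}^LU(\omega_a,\eta_b;x),\qquad\text{where }x=\tilde\sigma\sqrt L\,x'+y_2+y_3 .
\end{equation}
Furthermore,
\[
1+|x'|+|\xi'(\bom)|+|\xi'(\bet)|\leq C\Big(1+\frac{|x|+|\xi(\omega_a)|+|\xi(\eta_b)|}{\sqrt L}\Big)\prod_{i=1}^4\Big(1+\frac{|y_i|}{\sqrt L}\Big).
\]
Changing variables from $x'$ to $x$ gives
\[
A_2'(\bom,\bet)\leq CL^{-d/2}\sum_{a,b=1}^L\Big(A+\frac{A_2}L\Big)(\omega_a,\eta_b)\prod_{i=1}^4\Big(1+\frac{|y_i|}{\sqrt L}\Big)^2 .
\]
By \eqref{llt}, integrating the factor with $y_1$ over the blocks before $a$ gives at most $C(\ell(\omega_a)+a^{-1/2})$. Integrating the factor with $y_2$ over the blocks after $a$ gives at most $C(r(\omega_a)+(L+1-a)^{-1/2})$. The same holds for $\bet$. Since $\ell r\nu=\pi$ and $\sum_{a\leq L}a^{-1/2}\leq2\sqrt L$, we obtain
\begin{equation}\label{L1}
(\nu'\otimes\nu')[A_2']\leq CL^{-d/2}\big(L^2g+L^{3/2}w\big).
\end{equation}

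Next, \eqref{union} implies
\[
\|A'\|^2_{L^2(\nu'\otimes\nu')}\leq CL^{-d}\sum_{a,b,a',b'=1}^L(\M_{[1,L]}\otimes\M_{[1,L]})\big[A(\omega_a,\eta_b)A(\omega_{a'},\eta_{b'})\big].
\]
Every summand is at most $Cw^2$, by the Cauchy--Schwarz inequality. Suppose that $a$ and $a'$ are at distance at least $\sqrt L$ from each other and from $1$ and $L$. Then \eqref{gap} bounds the marginal of $(\omega_a,\omega_{a'})$ by $C\pi\otimes\pi+C2^{-\sqrt L}\nu\otimes\nu$. If $b$ and $b'$ are separated in the same way, the summand is at most $Cg^2+C2^{-\sqrt L}w^2$. This covers all but $CL^{7/2}$ summands. Hence
\[
\|A'\|^2_{L^2(\nu'\otimes\nu')}\leq CL^{-d}\big(L^4g^2+L^{7/2}w^2\big).
\]
Together with \eqref{L1}, this proves (c) and completes the proof of Proposition~\ref{prop-step}.\qed

\section{Technical Estimates}\label{sec-tech}

Choose $a\in(0,1]$ such that $a^{d-2}+\int_{|x|>a}v(|x|)(1+|x|^2)\,\dd x\leq2\kappa$, and put $v_a=v\one_{(a,\infty)}$. For any two legs,
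\begin{equation}\label{split}
1-\e^{-V(f,f')}\leq\one\Big\{\min_{u\in[0,1]}|f(u)-f'(u)|\leq a\Big\}+\int_0^1v_a(|f(u)-f'(u)|)\,\dd u .
\end{equation}

\begin{lemma}[Excluded volume of two legs]\label{lem-legs}
There is $X\colon\Omega_1\to[1,\infty)$ with $\PP_1[\e^X]\leq C$ such that, for $f,f'\in\Omega_1$ and $p\in\{0,2\}$,
\[
\int(1+|y|)^p\big(1-\e^{-V(f,f'+y)}\big)\,\dd y\leq C\kappa\big(X(f)+X(f')\big)\big(1+\|f\|_\infty+\|f'\|_\infty\big)^p .
\]
\end{lemma}

\begin{proof}
Cut $[0,1]$ at the successive times at which $f$ is at distance $a$ from its position at the previous cut. Let $N(f)$ be the number of pieces, and put $X=1+a^2N$. The $a$-neighbourhood of the range of $f-f'$ is covered by $N(f)+N(f')$ balls of radius $3a$. Its volume is thus at most $Ca^{d-2}(X(f)+X(f'))$. With \eqref{split}, this gives the integral bound.

Let $\tau_1,\tau_2,\dots$ be independent exit times of Brownian motion from the unit ball. Fix $u=u(d)$ with $\E\e^{-u\tau_1}\leq\e^{-2}$. Then
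\[
\PP_1(N>m)\leq\PP(\tau_1+\dots+\tau_m\leq a^{-2})\leq\e^{u/a^2-2m}.
\]
As $a\leq1$, it follows that $\PP_1(a^2N>x)\leq\e^{2+u-2x}$ for $x\geq u/2$. Hence $\PP_1[\e^X]\leq C$.
\end{proof}

\begin{lemma}\label{lem-fixed}
For fixed $k$, we have $\Xi_k\to1$ and $\Gamma_k\to(2\pi k)^{-d/2}$ as $\kappa\to0$, uniformly in $v$.
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion or a Brownian bridge on $[0,k]$, and let $Y=B_i-B_j$ with $i\neq j$. Each $Y(u)$ has a density bounded by $C$. So the integral in \eqref{split} has mean at most $C\kappa$. The probability that $|Y|\leq2a$ at some point of a grid of mesh $a^3$ is at most $Ca^{d-3}$. By the H\"older continuity of $B$, the probability that $Y$ moves by more than $a$ within one grid interval tends to zero as $a\to0$. Since $a^{d-2}\leq2\kappa$, the mean of $1-\e^{-V(B_i,B_j)}$ tends to zero. Sum over $i<j$.
\end{proof}

\begin{lemma}\label{lem-cont}
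The function $x\mapsto\mu^{(k)}_{0,x}[\e^{-H_k}]$ is continuous. For $\eta,\eta'\in\Omega_n$, so is the version of $K_m(\eta,\eta';\cdot)$ defined by the bridge measures.
\end{lemma}

\begin{proof}
Write the bridge to $x$ as a bridge to $0$ plus a linear function. In $K_m$, all factors $\Phi_\pm$ of the integrated blocks cancel. In both cases the energy is a finite sum of terms $\int_0^1v(|Y(u)+\gamma(u)x|)\,\dd u$. Here $\gamma$ is deterministic, and $Y(u)$ is a nondegenerate Gaussian vector for $u\in(0,1)$. Translations are continuous in $L^1(\R^d)$, and $v$ is bounded. So each term is continuous in $x$ in the mean, by dominated convergence. Finally, $\e^{-t}$ is Lipschitz on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-start}]
(i) Consider the $1$-chain with $\lambda=s=\Phi_\pm=1$. Since $t\leq1$, we have $K_1\leq\varphi$. By Lemma~\ref{lem-fixed} with $k=2$, $t\to1$ in $\PP_1\otimes\PP_1$-probability as $\kappa\to0$. Hence \eqref{spare} holds for small $\kappa$. For fixed $m$, the quantity $Q_m$ in \eqref{ratio} with $f=f'=1$ tends to $\e^{m\,h\cdot h/2}$, uniformly in $|h|<h_0$. Since $|\e^{h\cdot h/2}|\geq3/4$, letting first $\kappa\to0$ and then $m\to\infty$ in \eqref{ratio} shows that $\psi(h)\to\frac12h\cdot h$ uniformly. Thus $\psi(0)\to0$ and $\sigma^2\to1$, and \eqref{normalise} gives the required chain. For this chain, Lemma~\ref{lem-legs} implies
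\[
A(\omega,\eta)\leq A_2(\omega,\eta)\leq C\kappa\big(X(\omega)+X(\eta)\big)\big(1+\|\omega\|_\infty+\|\eta\|_\infty\big)^4,
\]
and therefore $w\leq C\kappa$.

(ii) Let $X_n(\omega)$ be the sum of $X$ over the $n$ legs of $\omega$, each shifted to start at the origin. A union bound over the pairs of legs and Lemma~\ref{lem-legs} with $p=0$ give
\[
A(\omega,\eta)\leq C\kappa\,ns^{-d}\big(X_n(\omega)+X_n(\eta)\big).
\]
By the assumptions, $\pi\leq C(2\theta^{-2})^n\PP_n$. The shifted legs are independent under $\PP_n$, so Jensen's inequality yields $\pi[X_n]\leq\log\pi[\e^{X_n}]\leq Cn$. Hence $g\leq C\kappa\,n^2s^{-d}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} R.~Bauerschmidt, D.~C.~Brydges and G.~Slade,
Critical two-point function of the 4-dimensional weakly self-avoiding walk,
\emph{Comm. Math. Phys.} \textbf{338} (2015), 169--193.

\bibitem{BHK} E.~Bolthausen, R.~van der Hofstad and G.~Kozma,
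Lace expansion for dummies,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} (2018), 141--153.

\bibitem{BKM} E.~Bolthausen, W.~K\"onig and C.~Mukherjee,
Self-repellent Brownian bridges in an interacting Bose gas,
arXiv:2405.08753 (2024).

\bibitem{BS} D.~C.~Brydges and T.~Spencer,
Self-avoiding walk in 5 or more dimensions,
\emph{Comm. Math. Phys.} \textbf{97} (1985), 125--148.

\bibitem{DMPS} H.~Duminil-Copin, A.~Markar, R.~Panis and G.~Slade,
A random walk approach to high-dimensional critical phenomena,
arXiv:2605.21438 (2026).

\bibitem{dG} P.-G.~de Gennes,
\emph{Scaling Concepts in Polymer Physics},
Cornell University Press, 1979.

\bibitem{H} J.~M.~Hammersley,
The number of polygons on a lattice,
\emph{Proc. Cambridge Philos. Soc.} \textbf{57} (1961), 516--523.

\bibitem{HS} T.~Hara and G.~Slade,
Self-avoiding walk in five or more dimensions. I. The critical behaviour,
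\emph{Comm. Math. Phys.} \textbf{147} (1992), 101--136.

\bibitem{HH} H.~Hennion and L.~Herv\'e,
\emph{Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness},
Lecture Notes in Mathematics 1766, Springer, 2001.

\bibitem{IM} D.~Iagolnitzer and J.~Magnen,
Polymers in a weak random potential in dimension four: rigorous renormalization group analysis,
\emph{Comm. Math. Phys.} \textbf{162} (1994), 85--121.

\bibitem{O1} OpenAI,
Radial transfer estimates and polygon length laws for honeycomb walks,
preprint (2026), github.com/openai/math.

\bibitem{O2} OpenAI,
Bose--Einstein condensation at positive temperature in the dilute hard-sphere gas,
preprint (2026), github.com/openai/math.

\end{thebibliography}
\end{document}
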